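\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\GT{\mathrm{GT}_\ell}
\def\hGT{\widehat{\mathrm{GT}}}
\def\bG{\overline\Gamma}
\def\hG{\widehat\Gamma}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\def\bP{\overline{\mathcal P}}
\def\Out{\mathrm{Out}}
\def\inn{\mathrm{inn}}
\def\Sp{\mathrm{Sp}}

\begin{document}

\title[The pro-$\ell$ Grothendieck--Teichm\"uller group in higher genus]
{On the action of the pro-$\ell$ Grothendieck--Teichm\"uller group in higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

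\begin{abstract}
For every prime $\ell$ and every genus $g\ge 2$, we extend the Galois action on
the pro-$\ell$ monodromy group of the moduli space of curves to the whole
pro-$\ell$ Grothendieck--Teichm\"uller group. For $g\ge4$, this group also acts
on the relative pro-$\ell$ completion of the mapping class group modulo its
center. It follows that the outer Galois action on that completion factors
through the one on the pro-$\ell$ fundamental group of $\mathbf P^1-\{0,1,\infty\}$.
\end{abstract}

\maketitle

\section{Introduction}

A basic formula of Grothendieck--Teichm\"uller theory in positive genus is
\begin{equation}\label{drinfeld}
T_a\longmapsto T_a^\lambda,\qquad
T_b\longmapsto f(T_a^2,T_b^2)^{-1}\,T_b^\lambda\, f(T_a^2,T_b^2).
\end{equation}
Here $T_a$, $T_b$ are the Dehn twists about two curves meeting once on a one-holed
torus, and $(\lambda,f)$ is an element of Drinfeld's profinite group $\hGT$ \cite{Dr}.
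The defining relations of $\hGT$ come from genus zero, and it was a long-standing
problem whether they suffice for an action on the mapping class groups of higher genus.
For $\hGT$ this was answered affirmatively in 2026 (see Remark \ref{history}).
This paper treats the same problem for Drinfeld's pro-$\ell$ group $\GT$.

Let $\Gamma_{g,n}$ be the pure mapping class group of a surface of genus $g$ with
$n$ punctures. Two completions of it are attached to a prime $\ell$.
The first is the {\it pro-$\ell$ monodromy group} $\bG_{g,n}$, the closure of
$\Gamma_{g,n}$ in the outer automorphism group of the pro-$\ell$ fundamental group
of the surface. The second is the {\it relative pro-$\ell$ completion}
$\Gamma_{g,n}^{(\ell)}$ of Hain and Matsumoto \cite{HaM}, the largest quotient of
the profinite completion in which the kernel of the map to $\Sp_{2g}(\F_\ell)$
becomes pro-$\ell$. The second surjects onto the first, and
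$G_\Q=\mathrm{Gal}(\overline\Q/\Q)$ has an outer action on each.
We ask whether these actions extend along the homomorphism $G_\Q\to\GT$.
For every prime $\ell$, we obtain:
\begin{itemize}
\item an outer action of $\GT$ on $\bG_{g,n}$ for all $g\ge2$, $n\ge0$, extending
the Galois action and compatible with gluing of surfaces (Theorem \ref{main}),
which is faithful for $n\ge2$ (Proposition \ref{faithful});
\item an outer action of $\GT$ on $\Gamma_{g,n}^{(\ell)}$ modulo its center for
$g\ge4$ (Theorem \ref{relative});
\item the factorization of $G_\Q\to\Out(\Gamma_{g,n}^{(\ell)})$ through the image of
$G_\Q$ in $\GT$ for $g\ge4$ (Corollary \ref{kernel}).
\end{itemize}
We do not settle the case $g=1$, and we do not remove the center from the second
statement (Question \ref{question}).

The profinite method does not carry over. For odd $\ell$, the group generated by
$T_a^2$ and $T_b^2$ maps onto $\mathrm{SL}_2(\F_\ell)$, so these elements cannot be
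substituted into a pro-$\ell$ word, and (\ref{drinfeld}) has no meaning.
We make use of a second handle instead. The twist $T_b$ on one handle is a word in
a twist on the other handle and a map which pushes a foot of that other handle around
the surface. The pushing maps generate a pro-$\ell$ group, and the pentagon relation
controls the action of $\GT$ on it. This is carried out in \S4 and \S5, after
preparations in \S2 and \S3. The relative completion is treated in \S6, and a
substitute for (\ref{drinfeld}) is written down in \S7.

\begin{Remark}\label{history}
Actions in all genera were constructed in \cite{HLS}, \cite{NS} for subgroups of
$\hGT$ defined by additional relations. Lochak, Nakamura and Schneps \cite{LNS} showed
that all of $\hGT$ acts on $\hG_{g,0}$ and $\hG_{g,1}$. The additional relations have
since been shown to hold on $\hGT$; see \cite[II]{Sc} for a proof and its attribution.
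These results reach only the image of $\hGT$ in $\GT$.

In the pro-$\ell$ setting, Ihara and Nakamura \cite{IN} described the Galois action at
a maximally degenerate curve by gluing copies of $\mathbf P^1-\{0,1,\infty\}$, and our
Definition \ref{defH} follows their construction. Hoshi and Mochizuki \cite{HoM} used
such gluing to lift $\GT$ to automorphisms of surface braid groups.
Proposition \ref{push} is a framed form of the simplest case of their result, and we
prove it directly. What we add is that the glued automorphisms normalize the whole
monodromy group. The groups $\bG_{g,n}$ are studied systematically in \cite{Bo}.
The recently proved Deligne--Drinfeld conjecture (\cite{OA}, \cite{Wi}) identifies the
rational Grothendieck--Teichm\"uller Lie algebra with the motivic one. It does not
address integral statements such as ours, and we do not use it.
\end{Remark}

\noindent
{\bf Notation and conventions}:
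\medskip

A {\it surface} is compact, connected and oriented, with negative Euler characteristic,
and with a base point on each boundary circle. We write $\Gamma(S)$ for the group of
mapping classes fixing $\partial S$ pointwise, and refer to \cite{FM} for its basic
properties. If $S$ has genus $g$ and $n$ boundary circles, then $\Gamma_{g,n}$ is the
quotient of $\Gamma(S)$ by the boundary twists. Boundary loops run anticlockwise around
the holes, and paths are composed from left to right.

Let $F_2$ be the free pro-$\ell$ group on $x,y$. The group $\GT$ consists of the pairs
$h=(\lambda,f)\in\Z_\ell^\times\times[F_2,F_2]$ satisfying the two-cycle, hexagon and
pentagon relations of \cite[\S4]{Dr}. It acts on $F_2$ by
\begin{equation}\label{tripod}
x\longmapsto x^\lambda,\qquad y\longmapsto f(x,y)^{-1}y^\lambda f(x,y),
\end{equation}
and thereby embeds in $\Out(F_2)$. The image of $\sigma\in G_\Q$ in $\GT$ is written
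$h_\sigma$. We use freely that closed subgroups of free pro-$\ell$ groups are free
pro-$\ell$, and that centralizers of nontrivial elements in them are procyclic.

\section{Automorphisms of fundamental groupoids}

Let $B\subset S$ be a finite nonempty set consisting of the boundary base points and
possibly some interior points, and let $\pi(S,B)$ be the pro-$\ell$ fundamental groupoid
on $B$. Its automorphisms are understood to be continuous and to fix the objects.
A family of loops $g_b\in\pi(S,b)$, $b\in B$, defines an automorphism $\inn(g)$, which
sends a path $p$ from $b$ to $b'$ to $g_b^{-1}pg_{b'}$.

\begin{Definition}
Let $A(S)$ be the profinite group of automorphisms of $\pi(S,B)$ which raise all boundary
loops to a common power $\lambda\in\Z_\ell^\times$, modulo those $\inn(g)$ with $g_b=1$
for $b\in\partial S$. Let $\bG(S)$ be the closure of the image of $\Gamma(S)$ in $A(S)$.
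\end{Definition}

The group $A(S)$ does not depend on the interior points of $B$. It maps to the outer
automorphism group $\Out\,\pi(S)$ of the pro-$\ell$ fundamental group, isomorphically if
$S$ is closed, and the image of $\bG(S)$ is $\bG_{g,n}$.

If $\partial S\ne\emptyset$, we may take $B\subset\partial S$. Collapsing $B$ to a point
then embeds $A(S)$ in the automorphism group of the pro-$\ell$ completion of the free group
$\pi_1(S/B)$, whose abelianization is $H_1(S,B)$. In this case $A^1(S)$ denotes the
subgroup where $\lambda=1$. For a boundary circle $c$ and $k\in\Z_\ell$, the twist $T_c^k$
is $\inn(g)$ with $g_b=c^{\pm k}$ at the base point of $c$ and $g_b=1$ elsewhere.

\begin{Lemma}\label{kerout}
The kernel of $A(S)\to\Out\,\pi(S)$ is topologically generated by the boundary twists.
\end{Lemma}

\begin{proof}
An element of the kernel is some $\inn(g)$ with $g_b^{-1}cg_b=c^\lambda$ for each boundary
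loop $c$, based at $b$. The loop $c$ has nonzero and indivisible class in the first or the
second graded piece of the lower central series. These pieces are torsion free, so
$\lambda=1$, and $c$ generates its own centralizer. Hence $g_b\in c^{\Z_\ell}$.
\end{proof}

We need two operations on these groups.

{\it Gluing.} Let $S$ be obtained from surfaces $S_i$ by identifying pairs of boundary
circles. By van Kampen's theorem, elements $u_i\in A(S_i)$ with the same $\lambda$ glue to
an element $u\in A(S)$. Gluing is continuous, respects composition, and may be performed in
stages. Gluing with identities gives homomorphisms $\iota:A^1(S_i)\to A(S)$, which carry
$\bG(S_i)$ into $\bG(S)$. Their images for distinct $i$ commute, and
\begin{equation}\label{conj}
u\,\iota(v)\,u^{-1}=\iota(u_ivu_i^{-1}),\qquad uT_cu^{-1}=T_c^\lambda
\end{equation}
for $v\in A^1(S_i)$ and every boundary circle $c$ of $S_i$. In particular, if $S'$ is $S$
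cut along a nonseparating curve, gluing is a homomorphism $A(S')\to A(S)$.

{\it Capping.} Let $S''$ be a surface obtained from $S'$ by attaching a disc to a boundary
circle $d$, with base point $b_d$. Killing the loop $d$, we obtain an action of $A(S')$ on
$\pi(S'',b_d)$ and a homomorphism $\kappa:A(S')\to A(S'')$.

\section{Genus zero case}

Let $Y$ be a pair of pants. Call a basis $(x,y)$ of $\pi_1(Y)$ {\it standard} if $x$, $y$
and $(xy)^{-1}$ are conjugate to the three boundary loops. Let $\Pi_5$ be the pro-$\ell$
completion of $\Gamma_{0,5}$, with its usual generators $x_{ij}$. We use the defining
relations of $\GT$ only through the following two facts, which come from the action of
$\GT$ on braid groups (\cite[\S4]{Dr}, \cite{LS}, \cite[Appendix]{N1}).

\medskip
\noindent(G1)\ The outer class of (\ref{tripod}) raises the conjugacy classes of $x$, $y$,
$(xy)^{-1}$ to the power $\lambda$, and commutes with the outer action of the symmetric
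group $\mathfrak S_3$.

\smallskip
\noindent(G2)\ There is an automorphism $\tilde h$ of $\Pi_5$ whose outer class commutes with
the outer action of $\mathfrak S_5$, and which satisfies
\begin{align*}
x_{12}&\mapsto x_{12}^\lambda, &
x_{23}&\mapsto f(x_{12},x_{23})^{-1}x_{23}^\lambda f(x_{12},x_{23}),\\
x_{45}&\mapsto x_{45}^\lambda, &
x_{34}&\mapsto f(x_{45},x_{34})^{-1}x_{34}^\lambda f(x_{45},x_{34}).
\end{align*}

By (G1), formula (\ref{tripod}) defines an element $h_Y\in\Out\,\pi(Y)$ which is independent
of the standard basis and lifts to $A(Y)$.

\begin{Definition}\label{defH}
For a pants decomposition $P$ of $S$ and $h\in\GT$, let $\cH(P,h)\subset A(S)$ be the set of
elements glued from lifts $u_Y\in A(Y)$ of $h_Y$, where $Y$ runs over the pants of $P$.
\end{Definition}

By Lemma \ref{kerout}, $\cH(P,h)$ is a single coset of the closed group generated by the
twists about the curves of $P$ and of $\partial S$. We have
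\begin{equation}\label{natural}
\cH(P,h)\,\cH(P,h')=\cH(P,hh'),\qquad \phi\,\cH(P,h)\,\phi^{-1}=\cH(\phi P,h)
\end{equation}
for every orientation preserving homeomorphism $\phi$. Capping a boundary circle turns one
pair of pants into an annulus. Therefore
\begin{equation}\label{cap}
\kappa(\cH(P,h))\subset\cH(P'',h),
\end{equation}
where $P''$ is the pants decomposition induced by $P$ on $S''$.

The link with $G_\Q$ is the following result (\cite{IN}, \cite{N2}; see also \cite{NS}).
Here $\hG(S)$ is viewed as the geometric fundamental group of the moduli stack of pointed
curves with nonzero tangent vectors at the marked points.

\medskip
\noindent(G3)\ To $P$ one can attach a $\Q$-rational tangential base point, at which
$\sigma\in G_\Q$ acts on the fundamental groupoid of the fiber by gluing its actions on copies
of $\mathbf P^1-\{0,1,\infty\}$, hence by an element of $\cH(P,h_\sigma)$. The resulting
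actions on the groups $\hG(S)$ are compatible with the monodromy maps $\hG(S)\to A(S)$ and
with gluing along curves of $P$.

\begin{Lemma}\label{Amove}
If $P$, $P'$ are pants decompositions of a four-holed sphere $\Sigma$, then
$\cH(P',h)\subset\bG(\Sigma)\,\cH(P,h)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{kerout}, we may work in $\Out\,\pi(\Sigma)$. Identify $\pi(\Sigma)$ with the
kernel in $\Pi_5$ of forgetting the third point, and orient $\Sigma$ so that its boundary
loops are $x_{13}$, $x_{23}$, $x_{34}$, $x_{35}$. Put
$$
w=x_{13}x_{23}=(x_{34}x_{35})^{-1}=x_{12}^{-1}x_{45}.
$$
The curve $w$ defines a pants decomposition $P_w$, whose two pants have standard bases
$(w^{-1},x_{23})$ and $(w,x_{34})$. Now $x_{45}$ commutes with $w$ and $x_{23}$, while
$x_{12}$ commutes with $w$ and $x_{34}$. As $f$ lies in the commutator subgroup, we get
$$
\tilde h(w)=w^\lambda,\quad f(x_{12},x_{23})=f(w^{-1},x_{23}),\quad
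f(x_{45},x_{34})=f(w,x_{34}).
$$
Thus $\tilde h$ acts on both pants by (\ref{tripod}), and its restriction to $\pi(\Sigma)$
represents an element of $\cH(P_w,h)$.

Every pants decomposition of $\Sigma$ is $\phi P_w$ for a homeomorphism $\phi$, which may
permute the holes. The action of $\phi$ on $\pi(\Sigma)$ is the restriction of conjugation
on $\Pi_5$ by a mapping class of the five-pointed sphere. By (G2), $\phi\tilde h\phi^{-1}$
differs from $\tilde h$ by an inner automorphism of $\Pi_5$, and such an automorphism
restricts to an element of $\bG_{0,4}$. By (\ref{natural}), all the sets $\cH(\phi P_w,h)$
therefore lie in one coset of $\bG_{0,4}$.
\end{proof}

\section{Pushing a boundary circle}

In this section $S''$ is a surface with nonempty boundary, obtained from $S'$ by capping a
boundary circle $d$ with a disc $D$. Put
$$
\cP=\ker\bigl(\Gamma(S')\to\Gamma(S'')\bigr),
$$
and let $\bP$ be its closure in $A(S')$. By the Birman exact sequence \cite[\S4.2]{FM},
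$\cP$ is the fundamental group of the unit tangent bundle of $S''$. This bundle is trivial,
so $\cP\cong\langle T_d\rangle\times\pi_1(S'')$. The group $\cP$ acts on $\pi_1(S'',b_d)$ by
inner automorphisms, through the second factor.

\begin{Lemma}\label{pushgroup}
The group $\bP$ is the pro-$\ell$ completion of $\cP$. It acts on $\pi(S'',b_d)$ as the full
group of inner automorphisms, with kernel $T_d^{\Z_\ell}$.
\end{Lemma}

\begin{proof}
Let $B$ be the set of boundary base points of $S'$. The group $\cP$ acts trivially on the
successive quotients of
$$
0\subset\langle d\rangle\subset H_1(S',B-\{b_d\})\subset H_1(S',B).
$$
So $\bP$ is pro-$\ell$, and is a quotient of $\Z_\ell\times\pi(S'')$. The second factor acts
faithfully on $\pi(S'',b_d)$, which has trivial center. The first acts trivially there, but
faithfully on $\pi(S',b_d)$, through conjugation by powers of $d$.
\end{proof}

\begin{Proposition}\label{push}
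For every pants decomposition $P$ of $S'$ and every $h\in\GT$, the elements of $\cH(P,h)$
normalize $\bP$.
\end{Proposition}

\begin{proof}
Let $P''$ be the pants decomposition induced on $S''$. The twists about the curves of $P''$
and of $\partial S''$ form a basis of a free abelian group $\Z^r\subset\Gamma(S'')$. Let
$K\subset\Gamma(S')$ be the inverse image of this group, and $\overline K$ its closure in
$A(S')$. We first show that
\begin{equation}\label{exact}
\overline K\cap\ker\kappa=\bP.
\end{equation}
Call a system $M$ of disjoint curves in $S'$ a {\it lift} if it is isotopic to $P''$ in $S''$.
The twists about the curves of a lift and of $\partial S''$ give a splitting
$K=\cP\rtimes\Z^r$. Hence $\overline K$ is the product of $\bP$ and the image of $\Z_\ell^r$,
and it is enough to see that $\Z_\ell^r\to A(S'')$ is injective.

Let $F=\pi_1(S''/B'')$, where $B''$ is the set of boundary base points of $S''$. The group
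$\Gamma(S'')$ acts faithfully on $F$. On the rational Malcev Lie algebra of the $k$-th
nilpotent quotient of $F$, our $r$ twists act by commuting unipotent matrices. Let
$W_k\subset\Q^r$ be the space of linear relations among their logarithms. The $W_k$ decrease
with $k$. A nonzero integral vector in their intersection would give a nontrivial multitwist
acting trivially on all nilpotent quotients of $F$, hence on $F$. So $W_k=0$ for large $k$.
The logarithms are then independent over $\Q_\ell$ as well, and (\ref{exact}) follows.

A lift $M$ cuts $S'$ into pairs of pants and one four-holed sphere $\Sigma_M$, which contains
$d$. Call a pants decomposition containing $M$ a {\it completion} of $M$. The given $P$ is a
completion of a lift. The image of $\Gamma(\Sigma_M)$ lies in $K$, because $\Sigma_M\cup D$ is
a pair of pants. The twists about the curves of $M$ and of $\partial S'$ lie in $K$ too.
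By Lemma \ref{Amove} and gluing, $\overline K\,\cH(R,h)$ is therefore one and the same coset of
$\overline K$ for all completions $R$ of $M$.

This coset does not depend on $M$ either. Indeed, a generic isotopy in $S''$ between two lifts
crosses the center of $D$ finitely many times. Each crossing changes a lift $M$ into a lift $M'$
by replacing one curve $c$ with a curve $c'$, disjoint from $M$, such that $c$, $c'$ and $d$
bound a pair of pants. Then $M\cup\{c'\}=M'\cup\{c\}$ is a completion of both $M$ and $M'$.

Now let $u\in\cH(P,h)$ and $\phi\in\cP$. Then $\phi P$ is again a completion of a lift, so
$\phi u\phi^{-1}\in\cH(\phi P,h)\subset\overline Ku$. Since $\kappa(\phi)=1$, we conclude from
(\ref{exact}) that $\phi u\phi^{-1}u^{-1}\in\bP$. Thus $u\bP u^{-1}\subset\bP$, and the same
holds for $u^{-1}$.
\end{proof}

\section{Higher genus case}

\begin{Theorem}\label{main}
Let $S$ be a surface of genus $g\ne1$ with $n\ge0$ boundary circles. For $h\in\GT$, the elements
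of $\cH(P,h)$ normalize $\bG(S)$, and the coset $\bG(S)\,\cH(P,h)$ is independent of $P$.
The resulting continuous homomorphisms
$$
\GT\longrightarrow\Out(\bG(S)),\qquad \GT\longrightarrow\Out(\bG_{g,n})
$$
extend the outer Galois actions. Up to inner automorphisms, they are compatible with the gluing
and capping maps between surfaces of genus different from one.
\end{Theorem}

For a nonseparating curve $a$ on $S$, let $S'$ be $S$ cut along $a$, and choose one of the two
copies of $a$ as the circle $d$ of \S4. We write $\cP_a\subset\Gamma(S)$ and $\bP_a\subset\bG(S)$
for the images of $\cP$ and $\bP$.

\begin{Lemma}\label{generate}
Let $S$ have genus at least two, and let $a$, $b$ be curves meeting once. Then $\Gamma(S)$ is
generated by $\cP_a$ and $T_b$.
\end{Lemma}

We postpone the proof of the lemma until after that of the theorem.

\bigskip
\noindent{\bf Proof of Theorem \ref{main}, granting Lemma \ref{generate}:}
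\medskip

Suppose $g\ge2$. Choose one-holed tori $E_1,E_2\subset S$ with disjoint interiors, and curves
$a_i,b_i\subset E_i$ meeting once. Let $P_0$ be a pants decomposition containing $a_1$, $a_2$,
$\partial E_1$ and $\partial E_2$; the last two coincide if $S$ is closed of genus two.
Let $P_1$ be obtained from $P_0$ by replacing $a_1$ with $b_1$.

Take $u\in\cH(P_0,h)$. It is glued from an element $v\in A(E_1)$ and an automorphism on the
complement of $E_1$. Keep the latter, and replace $v$ with an element $v_1\in\cH(\{b_1\},h)$.
This gives $u_1\in\cH(P_1,h)$. Put
$$
\gamma=uu_1^{-1}=\iota(vv_1^{-1}).
$$
As $\gamma$ comes from $A^1(E_1)$, it commutes with $T_{b_2}$. Both $P_0$ and $P_1$ contain $a_2$.
So Proposition \ref{push}, applied to $S$ cut along $a_2$, shows that $u$ and $u_1$ normalize
$\bP_{a_2}$, and hence so does $\gamma$. By Lemma \ref{generate} for the pair $(a_2,b_2)$, the
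element $\gamma$ normalizes $\bG(S)$. Since $b_1\in P_1$, formula (\ref{conj}) now gives
\begin{equation}\label{key}
uT_{b_1}u^{-1}=\gamma\,u_1T_{b_1}u_1^{-1}\gamma^{-1}
=\gamma\,T_{b_1}^\lambda\,\gamma^{-1}\in\bG(S).
\end{equation}
On the other hand, $u$ normalizes $\bP_{a_1}$ by Proposition \ref{push}. Lemma \ref{generate} for
the pair $(a_1,b_1)$ yields $u\bG(S)u^{-1}\subset\bG(S)$. The same applies to $u^{-1}$, so $u$
normalizes $\bG(S)$.

Consider the pants decompositions $P$ with $\cH(P,h)\subset\bG(S)u$. They include $P_0$.
Their set is stable under $\Gamma(S)$, by (\ref{natural}) and what we have just proved. It is
stable under changing one curve inside a four-holed sphere, by Lemma \ref{Amove}. According to
Hatcher and Thurston (\cite[Appendix]{HT}, \cite{HLS}), any two pants decompositions are connected
by such changes and by changes of one curve inside a one-holed torus. The latter are effected by
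mapping classes. Hence our set contains every $P$.

If $g=0$, only changes of the first kind occur. The coset is then independent of $P$ by
Lemma \ref{Amove}, and (\ref{natural}) shows that its elements normalize $\bG(S)$.

By (\ref{natural}), we obtain a homomorphism from $\GT$ to the quotient by $\bG(S)$ of the
normalizer of $\bG(S)$ in $A(S)$. Its graph is closed, so it is continuous. Passing to
$\Out\,\pi(S)$ gives the action on $\bG_{g,n}$. Agreement with the Galois action follows from (G3).
The compatibilities follow from (\ref{conj}) and (\ref{cap}), since we are free to choose a pants
decomposition containing the gluing curves. \qed

\bigskip
\noindent{\bf Proof of Lemma \ref{generate}:}
\medskip

We recall a standard fact, valid in any positive genus \cite[\S4.3]{FM}.

\smallskip
\noindent(F)\ If $a$ and $b$ meet once, then $\Gamma(S)$ is generated by $T_b$ and the image of
the mapping class group of $S$ cut along $a$.

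\smallskip
Let $H$ be the group generated by $\cP_a$ and $T_b$, and let $S^\circ$ be the complement of an open
regular neighborhood of $a\cup b$. The capped surface $S''$ is the union of $S^\circ$ and a collar, so
\begin{equation}\label{semidirect}
\Gamma(S')=\cP\rtimes\Gamma(S^\circ).
\end{equation}
By (F), it suffices to show that $T_c\in H$ for every simple closed curve $c$ in $S^\circ$.

Join $d$ to $c$ by an arc in $S'$ which avoids $b$, and let $c'$ be the band sum of $c$ and $d$ along
it. Then $c'$ is disjoint from $c$ and meets $b$ once. Since $c$ and $c'$ are isotopic in $S''$, we have
$q=T_{c'}T_c^{-1}\in\cP_a$. The twist $T_c$ commutes with $T_b$, so the braid relation gives
$qT_bq^{-1}=T_{c'}T_bT_{c'}^{-1}=T_b^{-1}T_{c'}T_b$. Therefore
\begin{equation}\label{word}
T_c=q^{-1}T_{c'}=q^{-1}\,T_b\,q\,T_b\,q^{-1}\,T_b^{-1}\in H.
\end{equation}
This proves the lemma. \qed

\begin{Proposition}\label{faithful}
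Let $g\ge2$.

(i) If $n\ge1$ and $\cH(P,h)$ meets $\bG(S)$, then $h=1$.

(ii) If $n\ge2$, then $\GT\to\Out(\bG_{g,n})$ is injective.
\end{Proposition}

\begin{proof}
(i): Let $u\in\cH(P,h)\cap\bG(S)$. The action on a boundary loop shows that $\lambda=1$.
Form $S'$ by attaching a pair of pants $Y$ to a boundary circle of $S$, and let $d$ be one of the two
new boundary circles. The group $\pi(S',b_d)$ is the free pro-$\ell$ product of $\pi(S)$ and the group
generated by the loop $x$ around $d$. We choose the connecting path so that $x$ and the loop
$y\in\pi(S)$ along the gluing circle form a standard basis for $Y$. Put $f=f(x,y)$. There is a lift
$v\in A^1(Y)$ of $h_Y$ such that $\delta=\iota(v)$ acts by
$$
\delta(x)=x,\qquad \delta(s)=f^{-1}sf\quad(s\in\pi(S)).
$$
The element $\iota(u)\delta$ normalizes $\bP$ by Proposition \ref{push}. So does
$\iota(u)\in\bG(S')$, and hence so does $\delta$. Since $f\equiv1$ modulo $x$, the action of $\delta$
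on $\pi(S'',b_d)$ is trivial. By Lemma \ref{pushgroup}, $\delta$ thus commutes with $\cP$ modulo
$T_d^{\Z_\ell}$.

Take a nonseparating simple loop $s\in\pi_1(S)$, based at $b_d$. A regular neighborhood of $s\cup d$ is
a pair of pants, with boundary circles $d$, $c$, $c'$. The element $\phi=T_{c'}T_c^{-1}\in\cP$ fixes $s$
and $x$, and acts modulo $x$ as conjugation by $s^{\pm1}$. Comparing $\phi\delta(s)$ with
$\delta\phi(s)$, we find $k\in\Z_\ell$ such that $fx^k\phi(f)^{-1}$ centralizes $s$. This element lies
in $s^{\Z_\ell}$ and is trivial modulo $x$, so it is trivial. With $y'=\phi(y)$, this means
\begin{equation}\label{fxy}
f(x,y')=f(x,y)\,x^k.
\end{equation}
The closed subgroup generated by $x,y,y'$ is free pro-$\ell$. Reduction modulo $x$ maps it, with
nontrivial kernel, onto the free group of rank two generated by the noncommuting elements $y$ and
$s^{\pm1}ys^{\mp1}$. By the Hopf property its rank is three, so $x,y,y'$ is a basis. Setting $y'=1$ in
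(\ref{fxy}) gives $f=x^{-k}$, whence $f=1$.

(ii): Now let $S$ itself play the role of $S'$, with $d$ any boundary circle. If $h$ is in the kernel,
some $u\in\bG(S)\,\cH(P,h)$ centralizes $\bG_{g,n}$. By Lemma \ref{kerout}, it commutes with $\bP$ modulo
boundary twists, and these act trivially on $\pi(S'',b_d)$. So the action of $u$ on $\pi(S'',b_d)$
commutes with all inner automorphisms, and is therefore trivial. By Lemma \ref{kerout} and (\ref{cap}),
$\cH(P'',h)$ meets $\bG(S'')$. We conclude by (i).
\end{proof}

\section{Relative pro-$\ell$ completion}

The group $\Gamma_{g,n}^{(\ell)}$ is not given as a subgroup of anything on which $\GT$ acts. We shall
recover it, up to its center, as an amalgam of monodromy groups of smaller genus. We write $Z(G)$ for
the center of a group $G$.

\begin{Theorem}\label{relative}
For $g\ge4$ and $n\ge0$, there is a continuous homomorphism
$$
\GT\longrightarrow\Out\bigl(\Gamma_{g,n}^{(\ell)}/Z(\Gamma_{g,n}^{(\ell)})\bigr)
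$$
which extends the outer Galois action.
\end{Theorem}

Let $S$ have genus $g\ge4$ and $n$ boundary circles, and let $Q$ be the relative pro-$\ell$ completion
of $\Gamma(S)$.

\begin{Lemma}\label{central}
Let $S'$ be $S$ cut along a nonseparating curve $a$. Then the kernel of $\hG(S')\to\bG(S')$ has central
image in $Q$.
\end{Lemma}

\begin{proof}
Choose $b$ meeting $a$ once. By (\ref{semidirect}), an element of the kernel can be written $pt$ with
$p\in\widehat\cP$ and $t\in\hG(S^\circ)$. The composite $A^1(S^\circ)\to A(S')\to A(S'')$ is injective.
Applying $\kappa$, we see that $t$ is trivial in $A^1(S^\circ)$. Hence $t$ and $p$ are both trivial in
$A(S')$. By Lemma \ref{pushgroup}, $p$ is trivial in the pro-$\ell$ completion of $\cP$, and conjugation
by $t$ acts trivially on that completion.

The image of $\cP$ in $\Sp_{2g}(\F_\ell)$ acts trivially on the successive quotients of the flag
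$\langle a\rangle\subset a^\perp$, so it is an $\ell$-group. The closure of $\cP_a$ in $Q$ is therefore
pro-$\ell$. It follows that $p$ is trivial in $Q$, and that $t$ centralizes $\cP_a$ in $Q$. Since $t$
also commutes with $T_b$, it is central by Lemma \ref{generate}.
\end{proof}

We use the following features of Gervais' presentation of $\Gamma(S)$ \cite[Theorem 1]{Ge}.
The surface $S$ is obtained from a surface $S_0$ of genus one by gluing $g-1$ pairs of boundary circles,
which become curves $a_1,\dots,a_{g-1}$. The generators are twists about certain curves of $S_0$, which
generate $\Gamma(S_0)$, together with twists about curves $b_1,\dots,b_{g-1}$. Here $b_i$ meets $a_i$ once
and misses the other $a_j$. The relations are of three kinds: the equality of the twists about two glued
circles; star relations, which hold in $\Gamma(S_0)$; and the commutation or braid relation between two
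generators whose curves are disjoint or meet once.

For $i,j\in\{1,2,3\}$, $i\ne j$, let $S_i$ be $S$ cut along $a_i$, and let $S_{ij}$ be $S$ cut along $a_i$
and $a_j$.

\begin{Lemma}\label{amalgam}
The group $\Gamma(S)$ is the colimit of the diagram formed by the six gluing maps
$\Gamma(S_{ij})\to\Gamma(S_i)$.
\end{Lemma}

\begin{proof}
Let $\Gamma'$ be the colimit. Each of Gervais' generators other than $T_{b_i}$ defines an element of
$\Gamma(S_i)$, and these elements generate $\Gamma(S_i)$ by repeated use of (F). The elements attached to
one generator for different $i$ are identified in $\Gamma'$, through the groups $\Gamma(S_{ij})$.
Every relation of the presentation holds in some $\Gamma(S_i)$. For a relation of the first kind, take $i$
different from the index of the glued pair. A star relation holds for every $i$. A relation of the third
kind omits at least one of $b_1,b_2,b_3$, and we take $i$ to be an omitted index. So there is a surjection
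$\Gamma(S)\to\Gamma'$, and its composite with the natural map $\Gamma'\to\Gamma(S)$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relative}]
Let $G$ be the colimit, in profinite groups, of the maps $\bG(S_{ij})\to\bG(S_i)$. By Lemma \ref{amalgam},
$G$ is the quotient of $\hG(S)$ by the closed normal subgroup generated by the images of the kernels of
$\hG(S_i)\to\bG(S_i)$. It maps onto $\bG(S)$, and hence onto $\Sp_{2g}(\F_\ell)$. By Lemma \ref{central},
its largest relative pro-$\ell$ quotient is $Q/Z$ for a closed central subgroup $Z$ of $Q$.

Choose a pants decomposition $P$ containing $a_1,a_2,a_3$. Let $\widetilde\cH$ be the profinite group of
pairs $(h,(u_Y)_Y)$, where $h\in\GT$ and $u_Y\in A(Y)$ lifts $h_Y$ for each pair of pants $Y$ of $P$.
Gluing the $u_Y$ gives compatible elements of $A(S_{ij})$, $A(S_i)$ and $A(S)$. All these surfaces have genus
at least two. By Theorem \ref{main}, conjugation therefore defines a continuous action of $\widetilde\cH$ on
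the diagram, and so on $G$. This action preserves the kernel of $G\to\Sp_{2g}(\F_\ell)$, so it descends to $Q/Z$.

By Lemma \ref{kerout}, the kernel of $\widetilde\cH\to\GT$ is topologically generated by the boundary twists of
the pants. Such a twist belongs to every group of the diagram, and acts on $G$ as conjugation by its image in $G$.
We obtain a homomorphism $\GT\to\Out(Q/Z)$. By (G3), applied to the surfaces $S_i$ and $S$, each
$\sigma\in G_\Q$ acts on $G$ in the same way as an element of $\widetilde\cH$ over $h_\sigma$.

Finally, $\Gamma(S)$ is perfect \cite[\S5.1]{FM}. By Gr\"un's lemma, the center of any quotient of $Q$ by a central
subgroup is the image of $Z(Q)$. Both $Q/Z$ and $\Gamma_{g,n}^{(\ell)}$ are such quotients. Dividing either of them
by its center thus gives $Q/Z(Q)$, and the theorem follows.
\end{proof}

\section{Some special cases}

We first restrict Theorem \ref{relative} to $G_\Q$, where the center causes no loss.

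\begin{Corollary}\label{kernel}
Let $g\ge4$. If $\sigma\in G_\Q$ has trivial outer action on the pro-$\ell$ fundamental group of
$\mathbf P^1_{\overline\Q}-\{0,1,\infty\}$, then it has trivial outer action on $\Gamma_{g,n}^{(\ell)}$.
For $n\ge2$, the converse holds as well.
\end{Corollary}

\begin{proof}
The assumption says that $h_\sigma=1$. By Theorem \ref{relative}, $\sigma$ is represented by an automorphism $\alpha$
of $\Gamma_{g,n}^{(\ell)}$ which is trivial modulo the center. Then $t\mapsto\alpha(t)t^{-1}$ is a continuous
homomorphism to the center. It is trivial because $\Gamma_{g,n}$ is perfect. The converse follows from
Proposition \ref{faithful} (ii).
\end{proof}

For $\bG_{g,n}$ in place of $\Gamma_{g,n}^{(\ell)}$, the first assertion follows from \cite{IN}. The two completions
can be different: Hoshi and Iijima \cite{HI} showed this for $(g,n)=(1,1)$ and $\ell\ge11$.

Next, let $\Delta$ be a finite $\ell$-group. The $\Gamma_{g,n}$-orbits of conjugacy classes of surjections
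$\pi(S)\to\Delta$ index the geometric components of the moduli stack of connected \'etale $\Delta$-covers of
$n$-punctured curves of genus $g$. These orbits are also the $\bG_{g,n}$-orbits, so the normalizer of $\bG_{g,n}$
permutes them. Theorem \ref{main} thus gives

\begin{Corollary}
For $g\ge2$, the Galois action on this set of components extends to an action of $\GT$. \qed
\end{Corollary}

The proof of Theorem \ref{main} also provides the substitute for (\ref{drinfeld}) announced in \S1. Keep the notation
of that proof. Apply (\ref{word}) with $(a,b)=(a_2,b_2)$ and $c=b_1$, and put $r=\gamma q\gamma^{-1}$. Then $r$ lies in
the pro-$\ell$ group $\bP_{a_2}$, and (\ref{key}) becomes
\begin{equation}\label{substitute}
T_{a_1}\longmapsto T_{a_1}^\lambda,\qquad
T_{b_1}\longmapsto\bigl(r^{-1}\,T_{b_2}\,r\,T_{b_2}\,r^{-1}\,T_{b_2}^{-1}\bigr)^\lambda .
\end{equation}
By (\ref{conj}), the image of $T_{b_1}$ comes from $A^1(E_1)$. Formula (\ref{substitute}) exhibits it as a limit of
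mapping classes, but these mapping classes involve the second handle. This is the reason why our argument does not
cover genus one.

\begin{Question}\label{question}
Let $E$ be a one-holed torus. Does $\cH(P,h)$ normalize $\bG(E)$ for every $\ell$ and every $h\in\GT$? For $g\ge4$,
does the action of Theorem \ref{relative} lift to $\Gamma_{g,n}^{(\ell)}$ itself?
\end{Question}

\end{document}
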